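# Procedures for Optimal Tomography of the Generators of Quantum Dynamical Semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a quantum dynamical semigroup on an $N$-level system whose generator has at most $r$ Lindblad operators, of total rate at most $\gamma$. We show that the total evolution time needed to estimate the generator to within $\varepsilon$ in diamond norm is $\Theta(\gamma rN^2/\varepsilon^2)$ for $\varepsilon\le\gamma/18$, however large the Hamiltonian is. It drops to $\Theta(N^2/\varepsilon)$ when $\varepsilon$ is well above $\gamma$ and well below the bound on the Hamiltonian. The lower bounds hold for all adaptive protocols, and they are attained by an eigenvalue procedure that always returns a generator in Lindblad form. A second procedure uses the propagator at only one fixed time. It needs the optimal number of experiments when $r$ is bounded, when $r$ is of order $N^2$, or when the relative error is at most $N^{-1/2}$.

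## I. Introduction

Quantum process tomography (QPT) of a Markovian system aims to recover its generator, which determines the dynamics at all times. Havel [1] showed that canonical Lindblad operators can be read off from the eigenvectors of a projected Choi matrix, and proposed to make noisy estimates physical by discarding its negative eigenvalues (see also [2]). For propagators, he proved that such filtering cannot increase the Hilbert–Schmidt error. For generators he obtained no guarantee, and the amount of data required was not determined.

For a single channel these questions are now well understood. Projected least squares has finite-sample guarantees [3]. In diamond norm, an $N$-level unitary can be learned with $\Theta(N^2/\varepsilon)$ uses [4], and a channel of Kraus rank $k\ge2$ with $\Theta(kN^2/\varepsilon^2)$ uses [5, 6]. A propagator $e^{t\mathcal L}$, however, generically has Kraus rank $N^2$ even when $\mathcal L$ has one Lindblad operator. Applied at $t\sim1/M$ to a generator of diamond norm at most $M$, these results therefore give a total evolution time $O(MN^4/\varepsilon^2)$.

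Work on generators themselves includes compressed-sensing methods [7] and rigorous algorithms for local or Pauli-sparse models [8, 9]. Chen and Yu [10] learn an arbitrary generator in nearly optimal time $\tilde O(M/\varepsilon^2)$, with the error measured separately in each of its roughly $N^4$ Pauli coefficients. To our knowledge, the optimal cost in diamond norm has not been determined. This norm is the operational one, since an error $\varepsilon$ in it changes the outcome probabilities of any experiment of duration $t$ by at most $\varepsilon t$.

The goal of this paper is to determine that cost. Suppose there are at most $r$ Lindblad operators, with $\|\sum_jL_j^\dagger L_j\|\le\gamma$, and that $\|H\|\le\Lambda$. The main result (Corollary 8) is that the least total evolution time is

$$
T^\star=\begin{cases}\Theta(\gamma rN^2/\varepsilon^2)&\text{if }\varepsilon\le\gamma/18,\\ \Theta(N^2/\varepsilon)&\text{if }12\gamma\le\varepsilon\le\Lambda/128,\end{cases}
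$$

with universal constants. The first line improves on the bound from channel tomography by a factor of order $MN^2/(\gamma r)$. We also treat conventional QPT at a single time point. There we replace the generator filter of [1] by a projection with a dimension-free guarantee (Proposition 9), and reduce the number of experiments from order $N^4(M/\varepsilon)^2$ to order

$$
rN^2(M/\varepsilon)^2\,\big(1+\min(r,N^2/r)\,\varepsilon^2/M^2\big)^{1/3}
$$

(Theorem 10). Apart from its last factor, this too is a lower bound.

Several ingredients come from earlier work. Bao, Cai and Shang [11] used the projector of [1] as a physical post-selection, in order to test the strength of dissipation. Our collective measurement is a pretty good measurement of the kind used in [12]. It plays the role of random purification [13] followed by pure-state tomography in [14], whose isotropic error was used by Mele and Bittel [5] to control the diamond norm. Refining a Hamiltonian by cancelling its current estimate follows [4, 15]. The lower bounds adapt dimension counting [4, 16] and the perturbed isometries of channel lower bounds [6] to continuous time. The main new tool is Proposition 2(c), which gives Gaussian tail bounds on every small subspace for states of arbitrary rank.

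## II. Background on Quantum Dynamical Semigroups and their Tomography

Throughout, $N\ge2$ and $1\le r<N^2$. The letters $C,c$ denote positive universal constants that may change from line to line. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms.

As in [1], $\mathrm{col}(X)$ stacks the columns of $X$, the $E_{ij}$ are the elementary matrices, and $\mathrm{Choi}(\Phi)=\sum_{ij}E_{ij}\otimes\Phi(E_{ij})$. Thus $X\mapsto aXb^\dagger$ has Choi matrix $\mathrm{col}(a)\,\mathrm{col}(b)^\dagger$. Put $\Omega=\mathrm{col}(I)/\sqrt N$ and $P=I-\Omega\Omega^\dagger$. A channel $\Phi$ applied to half of $\Omega$ prepares its *Choi state* $\mathrm{Choi}(\Phi)/N$. The diamond norm is [17]

$$
\|\Phi\|_\diamond=\max_{\|a\|_2=\|b\|_2=1}\big\|(a\otimes I)\,\mathrm{Choi}(\Phi)\,(b\otimes I)^\dagger\big\|_1 . \tag{1}
$$

It is submultiplicative and equals $1$ on channels. For $X\mapsto\sum_ja_jXb_j^\dagger$ it is at most $\|\sum_ja_j^\dagger a_j\|^{1/2}\|\sum_jb_j^\dagger b_j\|^{1/2}$.

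The generator, or Lindbladian, of a quantum dynamical semigroup has the form [18]

$$
\mathcal L=-i[H,\cdot\,]+\mathcal D_K,\qquad \mathcal D_K(\rho)=\sum_{j=1}^r\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big). \tag{2}
$$

The dissipator $\mathcal D_K$ depends only on $K=\sum_j\mathrm{col}(L_j)\,\mathrm{col}(L_j)^\dagger$, and any $K\ge0$ yields Lindblad operators on diagonalization. One may take $H$ and the $L_j$ traceless, and then $K=P\,\mathrm{Choi}(\mathcal L)\,P$ [1]. With this choice we define two compact classes of generators with $\operatorname{rank}K\le r$:

- $\mathfrak G(r,\gamma,\Lambda)$ consists of those with $\|\sum_jL_j^\dagger L_j\|\le\gamma$ and $\|H\|\le\Lambda$.
- $\mathfrak B(r,M)$ consists of those with $\|\mathcal L\|_\diamond\le M$.

Note that $\mathfrak G(r,\gamma,\Lambda)\subseteq\mathfrak B(r,2\gamma+2\Lambda)$. The parameters of the class are known to the experimenter.

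A *protocol* has finitely many rounds. In each, it applies an arbitrary instrument to the system and an ancilla, chooses $t\ge0$ from the outcomes so far, and lets $e^{t\mathcal L}$ act on the system. A final measurement produces the estimate. Parallel uses are included, since systems can be swapped with the ancilla. The *total time* $T$ and the *number of uses* $Q$ are the maxima, over all outcome sequences, of the sum and the number of the nonzero times.

To extract Hamiltonians we use the standard linear maps defined by

$$
\mathrm{col}(A(\Phi))=\mathrm{Choi}(\Phi)\,\mathrm{col}(I)/N,\qquad \mathrm{Ham}(\Phi)=\tfrac i2\big(A(\Phi)-A(\Phi)^\dagger\big).
$$

If $\mathrm{Choi}(\Phi)$ is Hermitian, then $\operatorname{tr}A(\Phi)$ is real, so $\mathrm{Ham}(\Phi)$ is traceless.

**Lemma 1.**

*(a) Let $B,B'$ be the $rN\times N$ matrices formed by stacking Lindblad operators for $K,K'$. Then $\|\mathcal D_K-\mathcal D_{K'}\|_\diamond\le2(\|B\|+\|B'\|)\,\|B-B'\|$.*

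*(b) We have $\|\mathrm{Ham}(\Phi)\|\le\|A(\Phi)\|\le\|\Phi\|_\diamond$. If $H$ and the $L_j$ in (2) are traceless, then $\mathrm{Ham}(\mathcal L)=H$.*

*(c) If $\mathcal L,\mathcal L'$ are Lindbladians of diamond norm at most $M$, and $\Delta=\mathcal L-\mathcal L'$, then $\|e^{t\mathcal L}-e^{t\mathcal L'}-t\Delta\|_\diamond\le t^2M\|\Delta\|_\diamond$.*

**Proof.** (a) The difference of the operator sums is $\sum_j[(L_j-L_j')\rho L_j^\dagger+L_j'\rho(L_j-L_j')^\dagger]$. Its diamond norm and $\|B^\dagger B-B'^\dagger B'\|$ are each at most $(\|B\|+\|B'\|)\|B-B'\|$.

(b) For unit vectors $u,x$,

$$
u^\dagger A(\Phi)x=N^{-1/2}(\bar x\otimes u)^\dagger\,\mathrm{Choi}(\Phi)\,\Omega . \tag{3}
$$

This is a matrix element, between unit vectors, of the matrix in (1) with $a=\bar x\bar x^\dagger$ and $b=I/\sqrt N$. The inequalities follow. Next, $A$ sends the map $X\mapsto aXb^\dagger$ to $a\,\overline{\operatorname{tr}b}/N$. Hence $A(\mathcal L)$ is $-iH$ plus a Hermitian matrix.

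(c) We have $e^{t\mathcal L}-e^{t\mathcal L'}=\int_0^te^{s\mathcal L}\Delta\,e^{(t-s)\mathcal L'}ds$. The two exponentials are channels, within $sM$ and $(t-s)M$ of the identity. The integrand is therefore within $tM\|\Delta\|_\diamond$ of $\Delta$. QED

A *standard Gaussian* matrix has independent entries of density $\pi^{-1}e^{-|z|^2}$. We shall use four standard facts [19].

- **(F1)** For a standard Gaussian $p\times q$ matrix $G$, except with probability $2e^{-s}$, we have $\|GG^\dagger-qI\|\le C(\sqrt{q(p+s)}+p+s)$, and hence $\|G\|\le C\sqrt{p+q+s}$.
- **(F2)** A function of $G$ that is $1$-Lipschitz for $\|\cdot\|_2$ exceeds its mean by $\sqrt s$ with probability at most $e^{-s}$.
- **(F3)** If $\mathbb E|\xi|^j\le(j+1)!$ for all $j$, the average of $n$ independent copies of $\xi$ is within $C(\sqrt{s/n}+s/n)$ of $\mathbb E\xi$, except with probability $4e^{-s}$.
- **(F4)** The unit sphere of $\mathbb C^N$ has a $\frac14$-net of at most $9^{2N}$ points. For a sesquilinear map into any normed space, the maximum norm over pairs of unit vectors is at most twice the maximum over pairs from the net.

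## III. A Wishart Measurement of Choi Matrices

All our procedures rest on one family of measurements. Fix integers $d,k\ge1$, and let $\nu$ be the law of $GG^\dagger$ for a standard Gaussian $d\times k$ matrix $G$. By Wick's formula,

$$
Z_m\equiv\int S^{\otimes m}\,\nu(dS)=\sum_{\pi}k^{\mathrm{cycles}(\pi)}\,\pi ,
$$

where $\pi$ runs over the permutations of the factors of $(\mathbb C^d)^{\otimes m}$. On the isotypic subspace of a Young diagram $\lambda$, this operator is the scalar $\prod_{(i,j)\in\lambda}(k+j-i)$ [20]. The scalar is positive if $\lambda$ has at most $k$ rows, and zero otherwise.

Let $\Pi_m$ be the projector onto the range of $Z_m$, and $Z_m^+$ the Moore–Penrose inverse. Both commute with every $S^{\otimes m}$, so

$$
F_m(dS)=Z_m^+\,S^{\otimes m}\,\nu(dS)
$$

is a positive operator-valued measure of total mass $\Pi_m$. Together with the outcome "failure", of effect $I-\Pi_m$, it defines the *Wishart measurement of order $k$*. For $m=0$ it simply samples from $\nu$.

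For a $d\times d$ matrix $\Sigma\ge0$, a *Poisson sample of $\Sigma$* consists of $m$ copies of the state $\Sigma/\operatorname{tr}\Sigma$, where $m$ is Poisson with mean $\operatorname{tr}\Sigma$. Its density operator is $\bigoplus_me^{-\operatorname{tr}\Sigma}\Sigma^{\otimes m}/m!$.

If $\Sigma=VV^\dagger$ with $V$ of size $d\times k$, the noncentral Wishart law $\mathrm{Wis}_k(\Sigma)$ is the law of $(V+G)(V+G)^\dagger$. A Gaussian integration gives its Laplace transform at $O\ge0$:

$$
\mathbb E\,e^{-\operatorname{tr}OS}=\det(I+O)^{-k}\exp\operatorname{tr}\big[\Sigma(I+O)^{-1}-\Sigma\big]. \tag{4}
$$

We write $S_{\mathcal X}$ for the compression of $S$ to a subspace $\mathcal X$.

**Proposition 2.** *Let $S$ be the outcome of the Wishart measurement of order $k$ on a Poisson sample of $\Sigma$.*

*(a) The probability of failure is at most $(\operatorname{tr}\Sigma)^{k+1}/((k+1)!)^2$.*

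*(b) If $\operatorname{rank}\Sigma\le k$, the measurement never fails and $S$ has law $\mathrm{Wis}_k(\Sigma)$.*

*(c) For $\Sigma$ of any rank, any subspace $\mathcal X$ of dimension at most $k$, and any Borel set $\mathcal E$,*

$$
\Pr[\text{no failure and }S_{\mathcal X}\in\mathcal E]\le\mathrm{Wis}_k(\Sigma_{\mathcal X})(\mathcal E).
$$

**Proof.** (a) The Young diagram measured on $\rho^{\otimes m}$ is distributed as the Robinson–Schensted–Knuth shape of a word of $m$ independent letters, drawn with probabilities given by the eigenvalues of $\rho$. Its number of rows is the length of the longest strictly decreasing subsequence [21]. Any $k+1$ given positions are strictly decreasing with probability at most $1/(k+1)!$, and with probability zero if $\operatorname{rank}\rho\le k$. Since $\mathbb E\binom m{k+1}=(\operatorname{tr}\Sigma)^{k+1}/(k+1)!$, a union bound proves (a) and the first claim of (b).

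(b) Weighting the law of $G$ by $e^{-\operatorname{tr}OGG^\dagger}$ gives $\det(I+O)^{-k}$ times the law of $(I+O)^{-1/2}G$. Hence

$$
\int e^{-\operatorname{tr}OS}F_m(dS)=\det(I+O)^{-k}\;\Pi_m\,\big((I+O)^{-1}\big)^{\otimes m}. \tag{5}
$$

If $\operatorname{rank}\Sigma\le k$, then $\Pi_m\Sigma^{\otimes m}=\Sigma^{\otimes m}$. Taking the trace of (5) against the Poisson sample then gives (4).

(c) Consider an auxiliary measurement $F_m^{\mathcal X}$. It first tests each copy for membership in $\mathcal X$. It then applies the order-$k$ Wishart measurement of the space $\mathcal X$ to the copies that pass. This never fails, because the diagrams occurring there have at most $\dim\mathcal X\le k$ rows.

Let $O\ge0$ be supported on $\mathcal X$, so that $(I+O)^{-1}$ is the identity on $\mathcal X^\perp$. Applying (5) within $\mathcal X$ and summing over the set of copies that pass gives

$$
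\int e^{-\operatorname{tr}OS}F_m^{\mathcal X}(dS)=\det(I+O)^{-k}\big((I+O)^{-1}\big)^{\otimes m}. \tag{6}
$$

The right-hand side commutes with $\Pi_m$, and its product with $\Pi_m$ is (5). By uniqueness of Laplace transforms, applied to each matrix element,

$$
F_m(\{S:S_{\mathcal X}\in\mathcal E\})=\Pi_mF_m^{\mathcal X}(\mathcal E)=F_m^{\mathcal X}(\mathcal E)\,\Pi_m\le F_m^{\mathcal X}(\mathcal E).
$$

Finally, (6) and (4) show that the outcome of the auxiliary measurement on the Poisson sample has law $\mathrm{Wis}_k(\Sigma_{\mathcal X})$. QED

Pelecanos, Spilecki, Tang and Wright [14] observed that a purifying space of dimension $O(\sqrt m)$ suffices at any rank, and computed the first two moments of the resulting estimator. Part (c) supplies exponential tails, which we shall need for union bounds over $e^{O(N)}$ subspaces.

## IV. A Time-Optimal Lindblad Estimate

Fix $\mathcal L\in\mathfrak G(r,\gamma,\Lambda)$ and a failure probability $\delta\le1/3$. Put $M=2\gamma+2\Lambda$ and $\ell=\log(1/\delta)$. The procedure for the dissipator divides a total time $T$ into $q$ steps of length $\tau=T/q$.

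1. In each step, prepare $\Omega$, evolve one half for time $\tau$, and measure $\{P,I-P\}$. Keep the pair if the outcome is $P$.
2. Apply the Wishart measurement of order $r$ to the pairs kept, and set $\hat K=(N/T)S$. On failure, set $\hat K=0$.
3. Diagonalize $\hat K$ to obtain the Lindblad operators of $\mathcal D_{\hat K}$.

The matrix $\hat K$ is positive semidefinite and of rank at most $r$ by construction, so no eigenvalues have to be discarded.

**Proposition 3.** *Let $0<\varepsilon\le2\gamma$. If $T=C\gamma N(rN+\ell)/\varepsilon^2$ and $q\ge2T^2M^2/\delta$, then $\|\mathcal D_{\hat K}-\mathcal D_K\|_\diamond\le\varepsilon$ with probability at least $1-\delta$.*

**Proof.** Put $\kappa=\operatorname{tr}K/N\le\gamma$, and note that $\tau\kappa\le1$. Taylor's formula gives $\|e^{\tau\mathcal L}-\mathrm{id}-\tau\mathcal L\|_\diamond\le\tau^2M^2/2$, while $P\,\mathrm{Choi}(\mathrm{id}+\tau\mathcal L)\,P=\tau K$. The output of a step is therefore within $\tau^2M^2/2$, in trace norm, of that of an ideal step. The ideal step yields the state $K/\operatorname{tr}K$ with probability $\tau\kappa$, and nothing otherwise.

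The number of copies from $q$ ideal steps is binomial. By Le Cam's inequality, its law is within $q(\tau\kappa)^2$ in total variation of the Poisson law of mean $T\kappa$. At a total cost of at most $T^2M^2/q\le\delta/2$ in probability, we may thus assume that we hold a Poisson sample of $(T/N)K$.

By Proposition 2(b), $\hat K$ then has the law of $\sum_j\mathrm{col}(\hat L_j)\,\mathrm{col}(\hat L_j)^\dagger$, where

$$
\hat L_j=L_j+\sqrt{N/T}\,G_j\qquad(j=1,\dots,r)
$$

and the $G_j$ are independent standard Gaussian matrices. By (F1), except with probability $\delta/2$ the stacked matrices satisfy

$$
\|\hat B-B\|\le C\sqrt{N(rN+\ell)/T}\le\frac{\varepsilon}{6\sqrt\gamma}\le\frac{\sqrt\gamma}3 .
$$

Since $\|B\|\le\sqrt\gamma$, Lemma 1(a) bounds the error by $2\cdot\frac73\cdot\frac\varepsilon6\le\varepsilon$. QED

The projector $P$ removes the Hamiltonian, which must be recovered separately. Single-copy measurements suffice for this.

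**Lemma 4.** *Let $0<\zeta\le1$. From $n=\lceil CN(N+\ell)/\zeta^2\rceil$ copies of the Choi state $\rho$ of any channel $\Phi$, one can obtain a traceless Hermitian $Y$ with $\|Y-\mathrm{Ham}(\Phi)\|\le\zeta$, with probability at least $1-\delta$.*

**Proof.** Apply the Wishart measurement of order $1$ to each copy separately. The outcome is $S=ww^\dagger$, where $w$ has density $w^\dagger\rho w$ with respect to the standard Gaussian law. Hence $\mathbb ES=I+\rho$, and for a unit vector $v$,

$$
\mathbb E|v^\dagger w|^{2j}=(v^\dagger\rho v)\,(j+1)!+(1-v^\dagger\rho v)\,j!\le(j+1)! .
$$

By the Cauchy–Schwarz inequality, (F3) applies to $v^\dagger S\,\Omega$.

Let $\hat\rho$ be the average of the matrices $S-I$. Let $\hat\Phi$ have Choi matrix $N\hat\rho$, and put $Y=\mathrm{Ham}(\hat\Phi)$. By (3),

$$
u^\dagger A(\hat\Phi-\Phi)x=\sqrt N\,(\bar x\otimes u)^\dagger(\hat\rho-\rho)\,\Omega .
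$$

Use (F3) with $s=C(N+\ell)$ for every pair $u,x$ from the net of (F4). With probability at least $1-\delta$, this gives $\|A(\hat\Phi-\Phi)\|\le C\sqrt N(\sqrt{s/n}+s/n)\le\zeta$. QED

**Theorem 5.** *For every $\varepsilon>0$ there is a protocol returning a Lindbladian $\hat{\mathcal L}$ with at most $r$ Lindblad operators such that, for every $\mathcal L\in\mathfrak G(r,\gamma,\Lambda)$, we have $\|\hat{\mathcal L}-\mathcal L\|_\diamond\le\varepsilon$ with probability at least $1-\delta$. Its total time satisfies*

$$
T\le\begin{cases}C\gamma N(rN+\ell)/\varepsilon^2&\text{if }\varepsilon<12\gamma,\\ CN(N+\ell)/\varepsilon&\text{if }\varepsilon\ge12\gamma.\end{cases}
$$

**Proof.** Put $\varepsilon_1=\varepsilon/6$. If $\varepsilon<12\gamma$, obtain $\hat{\mathcal D}$ from Proposition 3 with accuracy $\varepsilon_1$ and failure probability $\delta/2$. Otherwise take $\hat{\mathcal D}=0$, and recall that $\|\mathcal D_K\|_\diamond\le2\gamma$. In both cases we may assume

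$$
\|\hat{\mathcal D}-\mathcal D_K\|_\diamond\le\varepsilon_1,\qquad\|\hat{\mathcal D}\|_\diamond\le4\gamma .
$$

We next show how to halve the error in the Hamiltonian. Suppose a traceless Hermitian $\hat H$ is known, with $\|\hat H-H\|\le h$ and $h\ge5\varepsilon_1$. Then

$$
\mathcal R=\mathcal L+i[\hat H,\cdot\,]=-i[H-\hat H,\cdot\,]+\mathcal D_K
$$

and $\hat{\mathcal D}$ are Lindbladians of diamond norm at most $\mu=2h+4\gamma$. Let $t=1/(16\mu)$.

Alternate the evolution $e^{(t/p)\mathcal L}$ with the unitary $e^{i\hat Ht/p}$, $p$ times each. This takes evolution time $t$. By the Lie–Trotter formula it approximates $e^{t\mathcal R}$ arbitrarily well as $p$ grows, uniformly over the bounded set of possible $\mathcal L$ and $\hat H$. We take $p$ so large that the approximation error is absorbed into the failure probability.

Use Lemma 4 to obtain $Y$ within $\zeta=th/8$ of $\mathrm{Ham}(e^{t\mathcal R})$, and set

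$$
\hat H'=\hat H+\big(Y-\mathrm{Ham}(e^{t\hat{\mathcal D}})\big)/t .
$$

This is again traceless and Hermitian. Put $\Delta=\mathcal R-\hat{\mathcal D}$, so that $\|\Delta\|_\diamond\le2h+\varepsilon_1$ and $\mathrm{Ham}(\Delta)=H-\hat H+\mathrm{Ham}(\mathcal D_K-\hat{\mathcal D})$. Then

$$
\hat H'-H=\frac{Y-\mathrm{Ham}(e^{t\mathcal R})}t+\frac{\mathrm{Ham}(e^{t\mathcal R}-e^{t\hat{\mathcal D}}-t\Delta)}t+\mathrm{Ham}(\mathcal D_K-\hat{\mathcal D}).
$$

Parts (b) and (c) of Lemma 1 now give

$$
\|\hat H'-H\|\le\frac h8+\frac{2h+\varepsilon_1}{16}+\varepsilon_1\le\frac h2 .
$$

Let $h_j=5\cdot2^j\varepsilon_1$. Start with $\hat H=0$ at an index $j\ge0$ for which $h_j\ge\Lambda$, and perform this step for $h_j,h_{j-1},\dots,h_0$. Allow step $j$ to fail with probability $2^{-j-2}\delta$, so that these probabilities sum to at most $\delta/2$. At the end $\|\hat H-H\|\le5\varepsilon_1/2$. Hence $\hat{\mathcal L}=-i[\hat H,\cdot\,]+\hat{\mathcal D}$ has error at most $6\varepsilon_1=\varepsilon$.

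Step $j$ takes time at most $CN(N+\ell+j)\,t/\zeta^2$. Together the steps take at most

$$
C\sum_{j\ge0}N(N+\ell+j)\Big(\frac1{h_j}+\frac\gamma{h_j^2}\Big)\le CN(N+\ell)\Big(\frac1\varepsilon+\frac\gamma{\varepsilon^2}\Big).
$$

Adding the time for Proposition 3 when $\varepsilon<12\gamma$ proves both bounds. QED

The bound $\Lambda$ determines how finely the evolution is subdivided, but it does not enter the bounds on $T$.

## V. Lower Bounds for Arbitrary Protocols

We now show that no protocol does better. The idea is that a short protocol produces states lying close to a subspace whose dimension is too small to separate all the hypotheses.

**Lemma 6.** *Let $\mathcal L_\theta$ be Lindbladians indexed by a finite set $\Xi\subset\mathbb C^d$. Suppose that $e^{t\mathcal L_\theta}$ has a Stinespring isometry $V_t(\theta)$, where $V_t(\theta)$ is defined and continuous on $[0,\infty)\times\mathbb C^d$ and entire in $\theta$. Suppose also that $\|V_t(z\theta)\|\le e^{w(t)}$ for $\theta\in\Xi$ and $|z|=2$.*

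*If a protocol identifies every $\theta\in\Xi$ with probability at least $2/3$, and its times always satisfy $\sum_iw(t_i)\le W$, then for every integer $p\ge0$,*

$$
\sqrt{2/3}\le\sqrt{\tbinom{p+d}{d}\big/|\Xi|}+2^{-p}e^W. \tag{7}
$$

**Proof.** Dilate each instrument to an isometry which writes its outcome into a register that is afterwards used only as a control. Replace each evolution by $V_t(\theta)$, with $t$ controlled by these registers. The final vector $\Psi(\theta)$ is then an entire function of $\theta$.

For $\theta\in\Xi$ and $|z|=2$, each $e^{-w(t)}V_t(z\theta)$ is a contraction. The product of the inserted scalars is at least $e^{-W}$ on every outcome sequence, so $\|\Psi(z\theta)\|\le e^W$. By Cauchy's estimate in $z$, the homogeneous part of $\Psi$ of degree $j$ has norm at most $2^{-j}e^W$ at $\theta$.

Let $\Pi$ project onto the span of the Taylor coefficients of $\Psi$ of degree at most $p$. Then $\operatorname{tr}\Pi\le\binom{p+d}d$, and $\|(I-\Pi)\Psi(\theta)\|\le2^{-p}e^W$ on $\Xi$. If $\{F_\theta\}$ is the final measurement, it follows that

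$$
\sqrt{2/3}\le\|F_\theta^{1/2}\Psi(\theta)\|\le\sqrt{\operatorname{tr}\Pi F_\theta}+2^{-p}e^W .
$$

For some $\theta$ we have $\operatorname{tr}\Pi F_\theta\le\operatorname{tr}\Pi/|\Xi|$, which gives (7). QED

**Theorem 7.** *Suppose a protocol estimates every $\mathcal L\in\mathfrak G(r,\gamma,\Lambda)$ to within $\varepsilon$ in diamond norm, with probability at least $2/3$.*

*(a) If $\varepsilon\le\Lambda/128$, then $T\ge(N^2-1)/(512\varepsilon)$.*

*(b) If $\varepsilon\le\gamma/18$, then $\min(Q,\gamma T)\ge c\,rN^2\gamma^2/\varepsilon^2$, even when $\Lambda=0$.*

**Proof.** Such a protocol identifies the members of any family in the class whose pairwise distances exceed $2\varepsilon$.

(a) The traceless Hermitian matrices form a real space of dimension $d=N^2-1\ge3$. By comparison of volumes, its operator-norm ball of radius $128\varepsilon$ contains $64^d$ points at pairwise distances greater than $2\varepsilon$. By Lemma 1(b), the generators $-i[H,\cdot\,]$ are at least as far apart.

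Apply Lemma 6 with $V_t=e^{-itH}$, $w(t)=256\varepsilon t$ and $p=d$. The first term on the right of (7) is at most $4^{-d}\le1/64$. Thus $e^{256\varepsilon T}\ge0.8\cdot2^d\ge e^{d/2}$, which proves (a).

(b) Put $\eta=9\varepsilon/\gamma\le1/2$. Suppose first that $rN^2$ exceeds a sufficiently large constant. Let

$$
a=\lfloor N/3\rfloor,\qquad r'=\min(r,a^2),\qquad d=r'a^2\ge rN^2/625 .
$$

Choose mutually orthogonal $a$-dimensional subspaces $\mathcal X,\mathcal Y_0,\mathcal Y_1$ of $\mathbb C^N$, and let $P_{\mathcal X}$ project onto $\mathcal X$. Fix $r'$ unitaries $U_j^0:\mathcal X\to\mathcal Y_0$ that are Hilbert–Schmidt orthogonal, for example Weyl operators. For a tuple $\theta=(U_1,\dots,U_{r'})\in\mathbb C^d$ of unitaries $\mathcal X\to\mathcal Y_1$, take $H=0$ and

$$
L_j=\sqrt{\gamma/r'}\,\big(\sqrt{1-\eta^2}\,U_j^0+\eta\,U_j\big),
$$

extended by zero on $\mathcal X^\perp$.

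These operators are traceless, map into $\mathcal X^\perp$, and satisfy $\sum_jL_j^\dagger L_j=\gamma P_{\mathcal X}$. So $\mathcal L_\theta\in\mathfrak G(r,\gamma,0)$, and differentiation verifies that

$$
e^{t\mathcal L_\theta}(\rho)=e^{-\gamma tP_{\mathcal X}/2}\rho\,e^{-\gamma tP_{\mathcal X}/2}+\frac{1-e^{-\gamma t}}\gamma\sum_jL_j\rho L_j^\dagger .
$$

The isometry $V_t(\theta)$ formed from these Kraus operators is affine in $\theta$. For $|z|=2$,

$$
V_t(z\theta)^\dagger V_t(z\theta)=I+3\eta^2(1-e^{-\gamma t})P_{\mathcal X}.
$$

We may therefore take $w(t)=\frac32\eta^2\min(1,\gamma t)$ and $W=\frac32\eta^2\min(Q,\gamma T)$.

We need many well-separated tuples. Given $\theta,\theta'$, let $X$ be the $a^2\times r'$ matrix with columns $x_j=\mathrm{col}(U_j-U_j')/\sqrt a$. Apply $\mathcal L_\theta-\mathcal L_{\theta'}$ to half of a maximally entangled state on $\mathcal X$, and retain the block between $\mathcal Y_1$ and $\mathcal Y_0$. Since the vectors $\mathrm{col}(U_j^0)/\sqrt a$ are orthonormal, this gives

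$$
\|\mathcal L_\theta-\mathcal L_{\theta'}\|_\diamond\ge\gamma\eta\sqrt{1-\eta^2}\;\|X\|_1/r' . \tag{8}
$$

Now let all $2r'$ unitaries be independent and Haar distributed. Then $\mathbb Ex_jx_j^\dagger=2I/a^2$ and $\|x_j\|^2\le4$. Hence

$$
\mathbb E\operatorname{tr}X^\dagger X=2r',\qquad\mathbb E\operatorname{tr}[(X^\dagger X)^2]\le8r'+4r'^2/a^2\le12r' .
$$

Hölder's inequality gives $\mathbb E\|X\|_1\ge(2r')^{3/2}(12r')^{-1/2}\ge0.8\,r'$.

A function of independent Haar unitaries of size $a$ that is $b$-Lipschitz for the $\ell^2$ sum of Hilbert–Schmidt distances falls $u$ below its mean with probability at most $e^{-cau^2/b^2}$ [22]. For $\|X\|_1$ we may take $b^2=2r'/a$. So $\Pr[\|X\|_1<0.4\,r']\le e^{-2c_0d}$ for a universal $c_0>0$.

A union bound over pairs now yields a set $\Xi$ of $\lfloor e^{c_0d}\rfloor$ tuples, every pair of which has $\|X\|_1\ge0.4\,r'$. By (8), the corresponding generators are at least $\gamma\eta/3=3\varepsilon$ apart.

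Choose $c_1>0$ so small that $p=\lfloor c_1d\rfloor$ satisfies $\binom{p+d}d\le e^{c_0d/2}$. For large $d$, inequality (7) forces $e^W\ge2^{p-1}$. Thus $W\ge cd$, which is the claim.

When $rN^2$ is bounded, it suffices to prove $\min(Q,\gamma T)\ge c/\eta^2$. For this we use a pair of dephasing generators, as in [8, 11]. Let $Z=I-2E_{00}$ and $\mathcal L_i(\rho)=\gamma_i(Z\rho Z-\rho)$, where $\gamma_1=\gamma/8$ and $\gamma_2=(1+\eta)\gamma_1$. Their traceless Lindblad operators $\sqrt{\gamma_i}\,(Z-I\operatorname{tr}Z/N)$ have squared norm at most $\gamma$. The distance between the generators is $\eta\gamma/4>2\varepsilon$.

The channel $e^{t\mathcal L_i}$ applies $Z$ according to a coin of bias $p_i=(1-e^{-2\gamma_it})/2$. With $s=2\gamma_1t$, the relative entropy of the second coin with respect to the first is at most

$$
\frac{(p_2-p_1)^2}{p_1(1-p_1)}\le\frac{\eta^2s^2}{e^{2s}-1}\le\tfrac12\eta^2\min(1,\gamma t).
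$$

Given the earlier coins and outcomes, the quantum state does not depend on $i$. By the chain rule, the two laws of the full record have relative entropy at most $\frac12\eta^2\min(Q,\gamma T)$. Their total variation distance is at least $1/3$, so Pinsker's inequality requires this quantity to be at least $2/9$. QED

**Corollary 8.** *Let $T^\star$ be the infimum of the total times of protocols that estimate every member of $\mathfrak G(r,\gamma,\Lambda)$ to within $\varepsilon$ in diamond norm, with probability at least $2/3$. Then $T^\star=\Theta(\gamma rN^2/\varepsilon^2)$ for $\varepsilon\le\gamma/18$ and every $\Lambda\ge0$, while $T^\star=\Theta(N^2/\varepsilon)$ for $12\gamma\le\varepsilon\le\Lambda/128$.*

**Proof.** Combine Theorem 5, for $\delta=1/3$, with Theorem 7. QED

## VI. Application to Quantum Process Tomography at a Single Time Point

The protocol of Section IV uses very short evolutions and fast control. In conventional QPT one instead estimates a propagator at a fixed time, and converts it into a physical generator afterwards.

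This conversion needs care, because the eigenvalue filter of [1] can amplify errors by an unbounded factor. For $N\ge3$, let $K_1$ come from the Lindblad operators $E_{0i}$ with $1\le i<N$. Let $K_2$ come from the operators $E_{ji}/\sqrt{N-2}$ with $1\le i\ne j<N$. Regard $\mathcal D_{K_1}-\mathcal D_{K_2}$ as an estimate of the generator $0$.

The anticommutator terms cancel, so the squared Hilbert–Schmidt error is $\|K_1-K_2\|_2^2\le N+1$. Since $K_1K_2=0$, discarding the negative eigenvalues returns $\mathcal D_{K_1}$. This map sends $E_{ij}$ to $-E_{ij}$ for $1\le i\ne j<N$, so the squared error becomes at least $(N-1)(N-2)$.

We therefore project in a different norm. Put $R=2r+2$, and define $\|\Phi\|_{[R]}$ by replacing the trace norm in (1) with the sum of the $R$ largest singular values. Then $\|\Phi\|_{[R]}\le\|\Phi\|_\diamond$, with equality when $\mathrm{Choi}(\Phi)$ has rank at most $R$. On $N\times N$ matrices we also define the norm

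$$
\|X\|_*=\min_{X=X'+X''}\big(\sqrt R\,\|X'\|_2+R\,\|X''\|\big).
$$

It is at most $\sqrt R\,\|X\|_2$, and also at most $\min(R,\sqrt{RN})\,\|X\|$.

**Proposition 9.** *Let $t=1/(2M)$ and let $\hat\Phi$ be any superoperator. Let $\mathcal L^\star$ minimize $\|\hat\Phi-e^{t\mathcal L'}\|_{[R]}$ over $\mathcal L'\in\mathfrak B(r,M)$. Then for every $\mathcal L\in\mathfrak B(r,M)$,*

$$
\|\mathcal L^\star-\mathcal L\|_\diamond\le8M\,\|\hat\Phi-e^{t\mathcal L}\|_{[R]}\le16M\max_{\|x\|=\|y\|=1}\big\|(\hat\Phi-e^{t\mathcal L})(xy^\dagger)\big\|_* .
$$

**Proof.** With $\Gamma=-iH-\frac12\sum_jL_j^\dagger L_j$, we have

$$
\mathrm{Choi}(\mathcal L)=K+\mathrm{col}(\Gamma)\,\mathrm{col}(I)^\dagger+\mathrm{col}(I)\,\mathrm{col}(\Gamma)^\dagger .
$$

So the Choi matrix of $\Delta=\mathcal L^\star-\mathcal L$ has rank at most $R$. By Lemma 1(c),

$$
t\|\Delta\|_\diamond=\|t\Delta\|_{[R]}\le\|e^{t\mathcal L^\star}-e^{t\mathcal L}\|_{[R]}+\tfrac t2\|\Delta\|_\diamond .
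$$

By minimality, the first term on the right is at most $2\|\hat\Phi-e^{t\mathcal L}\|_{[R]}$. This proves the first inequality.

For the second, put $\Phi=\hat\Phi-e^{t\mathcal L}$ and let $\omega$ be the maximum in the statement. Take singular value decompositions of $a$ and $b$ in (1). Up to unitary factors, the matrix there becomes the block matrix $[\alpha_i\beta_j\Phi(x_iy_j^\dagger)]_{ij}$, with unit vectors $x_i,y_j$ and $\sum_i\alpha_i^2=\sum_j\beta_j^2=1$.

Split each $\Phi(x_iy_j^\dagger)$ as $X_{ij}'+X_{ij}''$, with $\|X_{ij}'\|_2\le\omega/\sqrt R$ and $\|X_{ij}''\|\le\omega/R$. Then $[\alpha_i\beta_jX_{ij}']$ has Hilbert–Schmidt norm at most $\omega/\sqrt R$, and $[\alpha_i\beta_jX_{ij}'']$ has operator norm at most $\omega/R$. For each of the two, the $R$ largest singular values sum to at most $\omega$. QED

Thus it is enough to estimate the propagator in a weak norm, and this can be done cheaply even when its Kraus rank is full.

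**Theorem 10.** *Let $0<\varepsilon\le M$ and $\tilde r=\min(r,N^2/r)$. There is a non-adaptive protocol which uses at most*

$$
C\,\frac{rN^2M^2}{\varepsilon^2}\Big(1+\frac{\tilde r\,\varepsilon^2}{M^2}\Big)^{1/3} \tag{9}
$$

*copies of the Choi state of $e^{\mathcal L/(2M)}$ and returns $\mathcal L^\star\in\mathfrak B(r,M)$. For every $\mathcal L\in\mathfrak B(r,M)$, it achieves $\|\mathcal L^\star-\mathcal L\|_\diamond\le\varepsilon$ with probability at least $2/3$.*

**Proof.** Let $n\ge N^2$ be a number of the form (9), and put $t=1/(2M)$ and $J=\mathrm{Choi}(e^{t\mathcal L})$. Prepare a Poisson number of Choi states, with mean $n$. This is a Poisson sample of $(n/N)J$. We abort if the number drawn exceeds $10n$, which has probability at most $0.1$.

Apply the Wishart measurement of order $k=\lceil6\sqrt n\,\rceil\ge2N$. By Proposition 2(a), it fails with probability at most $(e^2n/(k+1)^2)^{k+1}<0.01$. Let $\hat\Phi$ have Choi matrix $(N/n)(S-kI)$, and return the $\mathcal L^\star$ of Proposition 9.

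Fix unit vectors $x,y$, and let $\iota_x=\bar x\otimes I$, an $N^2\times N$ isometry. The error

$$
X_{xy}=(\hat\Phi-e^{t\mathcal L})(xy^\dagger)=\iota_x^\dagger\big[(N/n)(S-kI)-J\big]\iota_y
$$

depends only on $S_{\mathcal X}$, where $\mathcal X=\mathrm{span}\{\bar x,\bar y\}\otimes\mathbb C^N$ has dimension at most $2N\le k$. By Proposition 2(c), we may bound its tail probabilities as though

$$
S_{\mathcal X}=\big(\sqrt{n/N}\,V+G\big)\big(\sqrt{n/N}\,V+G\big)^\dagger ,
$$

where $VV^\dagger=J_{\mathcal X}$ and $G$ is standard Gaussian with $k$ columns. Writing $V_x=\iota_x^\dagger V$ and $G_x=\iota_x^\dagger G$, we then have

$$
X_{xy}=\sqrt{N/n}\,\big(V_xG_y^\dagger+G_xV_y^\dagger\big)+(N/n)\,\iota_x^\dagger(GG^\dagger-kI)\,\iota_y .
$$

Trace preservation gives $\|V_x\|_2^2=\operatorname{tr}e^{t\mathcal L}(xx^\dagger)=1$. Hence $\|V_xG_y^\dagger\|_2$ is a $1$-Lipschitz function of $G$ with mean square $N$, and the same holds for $\|G_xV_y^\dagger\|_2$. Apply (F2) to these two terms and (F1) to the last, with $s=12N$. Except with probability $4e^{-12N}$,

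$$
\|X_{xy}\|_*\le C\Big(\frac{\sqrt R\,N}{\sqrt n}+\min(R,\sqrt{RN})\,\frac{N\sqrt{kN}}n\Big). \tag{10}
$$

Since $4\cdot9^{4N}e^{-12N}<0.01$, we may assume (10) for all pairs from the net of (F4). It then holds for all unit $x,y$, with $C$ doubled.

The first term of (10) is at most $c\varepsilon/M$ once $n\ge CrN^2M^2/\varepsilon^2$. For the second, note that $k\le7\sqrt n$ and $\min(r,\sqrt{rN})^4=r^3\tilde r$. It is therefore at most $c\varepsilon/M$ once $n\ge CrN^2\tilde r^{1/3}(M/\varepsilon)^{4/3}$. Both conditions follow from (9), and Proposition 9 completes the proof. QED

**Corollary 11.** *Let $\varepsilon\le M/36$ and $\tilde r\varepsilon^2=O(M^2)$. Then the protocol of Theorem 10 is optimal for $\mathfrak B(r,M)$, up to constant factors, both in its number of uses $\Theta(rN^2M^2/\varepsilon^2)$ and in its total time $\Theta(rN^2M/\varepsilon^2)$.*

**Proof.** We have $\mathfrak G(r,M/2,0)\subseteq\mathfrak B(r,M)$, so Theorem 7(b) applies with $\gamma=M/2$. QED

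The condition on $\tilde r$ holds for all $\varepsilon\le M$ when $r$ is bounded or of order $N^2$. Because $\tilde r\le N$, it also holds for every $r$ when $\varepsilon\le M/\sqrt N$.

## VII. Conclusions

We have determined, up to universal constants, the evolution time needed for diamond-norm tomography of a Lindbladian in both the dissipative and the coherent regime. The projected Choi matrix of [1] leads to an optimal estimator once the projection is carried out on the quantum state and the retained copies are measured collectively. In the limit of short steps, the statistical error is exactly that of adding Gaussian noise to the Lindblad operators.

Some questions remain open. Our bounds do not locate the crossover between the two regimes within the window $\gamma/18<\varepsilon<12\gamma$. For intermediate ranks at coarse accuracy, the number of uses in (9) exceeds the lower bound by a factor of up to $O(N^{1/3})$, and we do not know whether this factor is necessary.

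The classical processing in Theorem 5 needs only averaging, diagonalization and matrix exponentials, but we have no efficient algorithm for the minimization in Proposition 9. Both protocols also assume ideal ancillas and collective measurements. Finding the corresponding rates without quantum memory would bring these results closer to present experiments.
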